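\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\Ric}{\mathsf{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{On space-time backgrounds transparent to gravitational waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The four-dimensional backgrounds over which gravitational waves (GW) of both polarizations propagate without perturbing the energy-momentum tensor are classified locally. No symmetry, model of matter or gauge is assumed. Besides Einstein spaces, null fluids, and the Friedmann metric with its space-like analogue, there is exactly one further family, which is found in closed form. It contains a causal fluid star whose density and pressure are not changed by an incident GW of any frequency. The backgrounds which also admit the standard transversality conditions are determined.
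\end{abstract}

\section{Introduction}

Gravitational waves (GW) are usually studied in empty space \cite{LL,MTW} or in the Friedmann-Lema\^itre-Robertson-Walker (FLRW) universe \cite{Lif,Gri}. In both cases the metric perturbation $h_{\mu\nu}$ can be taken transverse and traceless (TT). It leaves the mixed components of the energy-momentum tensor unchanged, $T^{(1)\mu}_\nu=0$, and satisfies
\begin{equation}
D^2h_{\mu\nu}+2R_{\mu\alpha\nu\beta}h^{\alpha\beta}=0 . \label{canon}
\end{equation}
In this work we find which other backgrounds share these properties.

Arbuzova, Dolgov and Panasenko \cite{ADP} generalized Eq.~(\ref{canon}) to an arbitrary metric in the Lorenz gauge, mostly under the condition $T^{(1)\mu}_\nu=0$. They obtained additional terms, in particular $h^{\alpha\beta}R_{\alpha\beta}$. They concluded that in general the TT conditions fail and tensor modes mix with scalar ones, and they suggested that relic GW may be suppressed at low frequencies. The metrics for which the mixing occurs were not determined, and the question is left open in Ref.~\cite{DP}.

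Fanizza et al.~\cite{FGPT} derived an algebraic consistency condition for TT perturbations in matter, but did not find the backgrounds on which it can be maintained. The existence of the TT gauge was studied over Einstein spaces in Ref.~\cite{FH} and over the FLRW metric in Ref.~\cite{XC}. In Ref.~\cite{Fier} this gauge is imposed in an inhomogeneous universe within the high frequency approximation. The Einstein condition is known to be necessary for a gauge invariant free spin-2 field \cite{DH} and for the separation of modes on a Riemannian manifold \cite{BK}. Neither statement answers our question, as the FLRW example shows.

Coupling of GW to the density is known in particular anisotropic models, see e.g.\ Ref.~\cite{KS}. In spherical stars the odd-parity waves leave the density and pressure unchanged \cite{TC}. For the even-parity waves the fluid variables can be eliminated from the equations \cite{CF}, but they do not vanish, and their neglect is used only as an approximation \cite{AKS}.

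Here we replace the statement that the modes mix ``in general'' by a necessary and sufficient condition, and we solve this condition. The answer contains an exceptional family of metrics in which the waves decouple from matter although they are not transverse. Our main tool is the standard short wave expansion \cite{Isa,CB}, which was applied to fluids in Ref.~\cite{EP}.

The classification is formulated in Sec.~\ref{s-gauge}, and Sec.~\ref{s-basic} contains the identities used in its proof. Necessity is proved in Secs.~\ref{s-emt} and \ref{s-metric}. Sufficiency is proved in Sec.~\ref{s-exist}, where exact solutions of arbitrary wavelength are also obtained. Section~\ref{s-trans} treats the Lorenz and TT conditions, and Sec.~\ref{s-star} presents the transparent star.

\section{Choice of gauge and definition of transparency}\label{s-gauge}

The background is a smooth four-dimensional space-time. We use the signature $(-+++)$, opposite to that of Ref.~\cite{ADP}, and the curvature conventions of Ref.~\cite{MTW}. We set $8\pi G_N=1$ and include the cosmological term in $T^\mu_\nu$. Rank two tensors are treated as matrices, $\Ric$ is the Ricci matrix, and $A\cdot B=A^{\mu\nu}B_{\mu\nu}$. The Lorenz gauge means that the vector
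\begin{equation}
d_\nu=D^\mu h_{\mu\nu}-\tfrac12D_\nu\tr h
\end{equation}
vanishes. We do not impose this or any other gauge condition until Sec.~\ref{s-trans}.

By a \emph{wave} we mean a formal series
\begin{equation}
h=e^{i\omega\phi}\left[f+(i\omega)^{-1}f_1+(i\omega)^{-2}f_2+\dots\right], \label{wkb}
\end{equation}
where $\phi$ is real and $k_\mu=\partial_\mu\phi\neq0$ is null. Its \emph{polarization} is the traceless form induced by $f$ on the two-dimensional space $k^\perp/k$. It is unaffected by the gauge change $f_{\mu\nu}\to f_{\mu\nu}+k_{(\mu}\xi_{\nu)}$. We often use the following fact: if $X\cdot k\ne0$, the derivative $X\cdot D$ raises the order in $\omega$ of any nonzero series of this form by exactly one.

A wave is called \emph{inert} if the linearized Einstein equations hold at every order with $T^{(1)\mu}_\nu=0$. A region is called \emph{transparent} if at each of its points there is a nonempty open set of null covectors $k$ for which every polarization is carried by an inert wave defined near this point. So in a transparent region the change of $T^\mu_\nu$ produced by a GW can be removed by a choice of gauge.

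\begin{theorem}\label{t1}
In a transparent region every point of an open dense subset has a neighbourhood of one of the following classes, where $\epsilon=\pm1$.

{\rm(i)} An Einstein space, $R_{\mu\nu}=\Lambda g_{\mu\nu}$.

{\rm(ii)} The metric $ds^2=\epsilon\,dt^2+Y^2(t)\,d\ell^2$, where $d\ell^2$ is three-dimensional and has constant curvature. For $\epsilon=-1$ this is the FLRW metric.

{\rm(iii)} A null fluid, $R_{\mu\nu}=r_0g_{\mu\nu}+r_1v_\mu v_\nu$, where $r_0,r_1$ are functions and $v$ is a null vector field.

{\rm(iv)} The metric
\begin{equation}
ds^2=e^y\left(\epsilon\,dt^2+\frac{dy^2}{W}+W\,d\Sigma^2\right),\quad
W=c_0+c_+e^{\sqrt2y}+c_-e^{-\sqrt2y}, \label{family}
\end{equation}
where $c_0,c_\pm$ are constants and $d\Sigma^2$ is two-dimensional with constant Gaussian curvature $K=c_0^2/2-2c_+c_-$.

In {\rm(ii)} and {\rm(iv)} the signs are such that $ds^2$ is Lorentzian. Conversely, all these backgrounds are transparent.
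\end{theorem}

\section{Basic equations}\label{s-basic}

Let $E^\mu_\nu$ be the first order change of $R^\mu_\nu$, so that $T^{(1)\mu}_\nu=E^\mu_\nu-\frac12\delta^\mu_\nu\tr E$. The standard variation of the Ricci tensor gives, in any gauge,
\begin{equation}
2E_{\mu\nu}=-D^2h_{\mu\nu}-2R_{\mu\alpha\nu\beta}h^{\alpha\beta}+2D_{(\mu}d_{\nu)}+[\Ric,h]_{\mu\nu}. \label{E}
\end{equation}
The linearized Bianchi identity reads
\begin{equation}
2D_\mu T^{(1)\mu}_\nu=R^{\alpha\beta}D_\nu h_{\alpha\beta}-R^\mu_\nu D_\mu\tr h . \label{bianchi}
\end{equation}
The Lorenz gauge versions of both equations appear in Ref.~\cite{ADP}. For an inert wave $E=0$, so the antisymmetric part of Eq.~(\ref{E}) and the r.h.s.\ of Eq.~(\ref{bianchi}) must both vanish. These constraints drive the classification.

For $h=fe^{i\omega\phi}$ we have
\begin{equation}
E_{\mu\nu}=(i\omega)^2\,k_{(\mu}\left[fk-\tfrac12(\tr f)k\right]_{\nu)}e^{i\omega\phi}+O(\omega). \label{lead}
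\end{equation}
If $fk=0$ and $\tr f=0$, then
\begin{equation}
E_{\mu\nu}=i\omega\left[k_{(\mu}D^\alpha f_{\nu)\alpha}-k\cdot Df_{\mu\nu}-\tfrac12(D\cdot k)f_{\mu\nu}\right]e^{i\omega\phi}+O(1). \label{sub}
\end{equation}

For a vector field $v$ we write $B_{\mu\nu}=D_\mu v_\nu$, denote $v\cdot D$ by an overdot, and put $a=\dot v$. Suppose that $hv=0$, $\tr h=0$ and $[\Ric,h]=0$. Differentiation of $hv=0$ gives $v\cdot d=-B\cdot h$ and $v^\nu D^2h_{\mu\nu}=-2B^{\alpha\nu}D_\alpha h_{\mu\nu}-h_{\mu\nu}D^2v^\nu$. Hence
\begin{align}
2v^\nu E_{\mu\nu}={}&\dot d_\mu-B_\mu{}^\nu d_\nu+2B^{\alpha\nu}D_\alpha h_{\mu\nu}-D_\mu(B\cdot h)\nonumber\\
&+h_{\mu\nu}D^2v^\nu-2R_{\mu\alpha\nu\beta}v^\nu h^{\alpha\beta}. \label{M}
\end{align}
We contract this with $v^\mu$ and use the Ricci identity $R_{\mu\alpha\nu\beta}v^\mu v^\nu=D_\alpha a_\beta-\dot B_{\alpha\beta}-B_\alpha{}^\gamma B_{\gamma\beta}$. The result is the linearized Raychaudhuri equation
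\begin{equation}
E_{vv}=-B\cdot\dot h-a\cdot d-h^{\mu\nu}\left(D_\mu a_\nu-B_\mu{}^\alpha B_{\alpha\nu}+B^\alpha{}_\mu B_{\alpha\nu}\right), \label{Ray}
\end{equation}
where an index $v$ means contraction with $v$.

\section{Restrictions on the energy-momentum tensor}\label{s-emt}

We now start the proof of necessity in Theorem~\ref{t1}. The interior of the set where $\Ric$ is proportional to the metric belongs to class (i). So consider a point where it is not. There $R_{kk}\equiv k\cdot\Ric k\ne0$ for an open dense set of null $k$. Take an inert wave with such $k$ and with $f\neq0$. At leading order, Eqs.~(\ref{E})--(\ref{lead}) give
\begin{equation}
fk=\tfrac12(\tr f)k,\qquad[\Ric,f]=0,\qquad(\Ric\cdot f)\,k=(\tr f)\,\Ric k .
\end{equation}
Contracting the last equation with $k$ we get $\tr f=0$. Then $\Ric\cdot f=0$, $fk=0$ and $f\Ric k=\Ric fk=0$.

The plane $V$ spanned by $k$ and $\Ric k$ is time-like because $R_{kk}\neq0$. Thus $f$ is a traceless form on the space-like plane $V^\perp$. In particular, the leading amplitude of an inert wave is never pure gauge. So admitting gauge transformations of higher order in $\omega$ would produce no further inert waves.

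Replace $f$ by its real or imaginary part, whichever is nonzero. It has eigenvalues $\pm c\ne0$ on $V^\perp$ and kernel $V$. Since $\Ric$ commutes with $f$, it preserves $V$ and the two eigenlines. Since $\Ric\cdot f=0$, its eigenvalues on these lines coincide, and we call their value $r_0$. The image of $\Ric-r_0$ therefore lies in $V$.

If this image were two-dimensional, it would contain $k$. But $\Ric$ has finitely many eigenvalues and a plane contains at most two null directions, so we can choose $k$ to exclude this case. Hence $\Ric-r_0$ has rank one:
\begin{equation}
R_{\mu\nu}=r_0g_{\mu\nu}+r_1v_\mu v_\nu,\qquad r_1\neq0 . \label{rank1}
\end{equation}
On nonzero vectors the map $v\mapsto v_\mu v_\nu-\frac14v^2g_{\mu\nu}$ is a proper immersion, injective up to sign. So $v$ can be chosen locally smooth. On an open dense set its causal type is locally constant, and we normalize it by $v^2=\epsilon=0,\pm1$. The condition $R_{kk}\ne0$ now means $\kappa\equiv k\cdot v\neq0$.

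Next we consider all orders in $\omega$. The equation $[\Ric,h]=0$ is equivalent to $hv=\lambda v$ for some $\lambda$. Then Eq.~(\ref{bianchi}) becomes
\begin{equation}
2D_\mu T^{(1)\mu}_\nu=r_1\left(\epsilon D_\nu\lambda-v_\nu\,v\cdot D\tr h\right). \label{b2}
\end{equation}
Let the wave be inert. If $\epsilon\neq0$, we contract with a vector $X\perp v$ such that $X\cdot k\ne0$, and obtain $\lambda=0$. For any $\epsilon$ it then follows that $\tr h=0$. Thus every inert wave with $\kappa\neq0$ belongs to the space
\begin{equation}
\cH=\begin{cases}\{\tr h=0,\ hv=0\}, &\epsilon=\pm1\quad\text{(5 components)},\\
\{\tr h=0,\ hv\parallel v\}, &\epsilon=0\quad\ \ \text{(6 components)}.\end{cases}
\end{equation}
Conversely, for any $h\in\cH$ the tensor $E$ is symmetric and $D_\mu T^{(1)\mu}_\nu=0$ identically.

The case $\epsilon=0$ is class (iii), so it remains to study $\epsilon=\pm1$.

\section{Equations for the background metric}\label{s-metric}

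Let $P_{\mu\nu}=g_{\mu\nu}-\epsilon v_\mu v_\nu$. We separate the expansion, shear and vorticity of $v$:
\begin{equation}
B_{\mu\nu}=\epsilon v_\mu a_\nu+HP_{\mu\nu}+\sigma_{\mu\nu}+\Omega_{\mu\nu}.
\end{equation}
At a given point we take inert waves with circular polarization, $f_{\mu\nu}=m_\mu m_\nu$, where $m$ is a complex null vector orthogonal to $k$ and $v$. As $k$ runs over an open set, $m$ runs over infinitely many points of the conic $P(m,m)=0$. By B\'ezout's theorem, a quadratic form on $v^\perp$ which vanishes for all these $m$ is proportional to $P$.

Since $fk=0$, we have $d=O(1)$. At order $\omega$, Eq.~(\ref{Ray}) gives $\sigma(m,m)=0$. Hence $\sigma=0$. Now $B\cdot h=0$ and $B\cdot\dot h=-\epsilon h(a,a)$, and Eq.~(\ref{Ray}) reduces to
\begin{equation}
E_{vv}=-a\cdot d-h^{\mu\nu}\left(D_\mu a_\nu-2\Omega_\mu{}^\alpha\Omega_{\alpha\nu}\right). \label{Ray2}
\end{equation}

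Write $k=\epsilon\kappa(v+n)$ with $n\perp v$, and let $\varpi$ be the vector dual to $\Omega$ in $v^\perp$. The cross product with $n$ rotates the plane $\{k,v\}^\perp$ by a right angle. So, exchanging $m$ and $\bar m$ if necessary, we have $\Omega(n,m)=i\varpi\cdot m$. At order $\omega$, Eq.~(\ref{M}) then gives
\begin{equation}
d_\mu=-2\epsilon\,(a\cdot m+i\varpi\cdot m)\,m_\mu e^{i\omega\phi}+O(\omega^{-1}).
\end{equation}
Substituting this into Eq.~(\ref{Ray2}) we find that on $v^\perp$
\begin{equation}
D_{(\mu}a_{\nu)}-2\epsilon a_\mu a_\nu-2\Omega_\mu{}^\alpha\Omega_{\alpha\nu}-2i\epsilon\,a_{(\mu}\varpi_{\nu)}\ \propto\ P_{\mu\nu}. \label{Q}
\end{equation}
The imaginary part has rank at most two, so it vanishes. Therefore $a=0$ on the open set where $\varpi\neq0$. On this set the real part gives $\varpi_\mu\varpi_\nu\propto P_{\mu\nu}$, which is impossible. Hence $\Omega=0$.

The metric can now be written as
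\begin{equation}
ds^2=\epsilon N^2dt^2+q,\qquad v=N^{-1}\partial_t,\qquad\partial_tq_{ij}=2NHq_{ij}.
\end{equation}
Let $\nabla$ and $\cR_{ij}$ be the connection and the Ricci tensor of $q$, and let angle brackets denote the symmetric traceless part. We put $b_i=\partial_i\ln N$, so that $a_i=-\epsilon b_i$. By the Gauss and Codazzi equations, Eq.~(\ref{rank1}) is equivalent to
\begin{equation}
\partial_iH=0,\qquad\cR_{\langle ij\rangle}=N^{-1}\nabla_{\langle i}\nabla_{j\rangle}N. \label{bg}
\end{equation}
Condition (\ref{Q}) becomes
\begin{equation}
\nabla_{\langle i}\nabla_{j\rangle}N^2=0,\qquad\text{so that}\qquad\cR_{\langle ij\rangle}=-b_{\langle i}b_{j\rangle}. \label{hess}
\end{equation}

For $h\in\cH$ define the vector $C\perp v$ by
\begin{equation}
C_i=d_i-2h_i^jb_j=N\nabla_j(h^j_i/N).
\end{equation}
The extrinsic curvature of the slices changes by $\partial_th^j_i/(2N)$. So the Codazzi equation gives $2E_{vi}=\nabla_j(\partial_th^j_i/N)$. Also $\partial_t(\nabla_jh^j_i)=\nabla_j\partial_th^j_i+3NHh^j_ib_j$. Together with Eqs.~(\ref{Ray2}) and (\ref{hess}) this yields two exact identities:
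\begin{equation}
E_{vv}=\epsilon\,b\cdot C,\qquad 2NE_{vi}=\partial_tC_i+h_i^j\left(\partial_tb_j-3NHb_j\right). \label{ids}
\end{equation}

On an open set where $b=0$ we can take $N=1$. By Eq.~(\ref{bg}) the slices have constant curvature, and we obtain class (ii).

Now let $b\neq0$. The metric $q$ evolves conformally, so $\partial_t\cR_{\langle ij\rangle}=-H\nabla_{\langle i}\nabla_{j\rangle}N$. With Eqs.~(\ref{bg}) and (\ref{hess}) this gives $b_{\langle i}(2\partial_tb+NHb)_{j\rangle}=0$, that is, $\partial_tb_i=-\frac12NHb_i$. For an inert wave, Eqs.~(\ref{ids}) take the form
\begin{equation}
b\cdot C=0,\qquad\partial_tC_i=\tfrac72NH\,h_i^jb_j .
\end{equation}
The second equation shows that $C=O(\omega^{-1})$. The first then implies $b^i\partial_tC_i=O(\omega^{-1})$, so $H(b\cdot m)^2=0$ for all our $m$. Hence $H=0$ and $\partial_tb_i=0$. After a redefinition of $t$, neither $N$ nor $q$ depends on $t$.

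It remains to integrate Eqs.~(\ref{hess}). The first step is Brinkmann's classical argument \cite{Bri}. Put $x=N^2$ and $Z=(\nabla x)^2$. Since $\nabla_i\nabla_jx\propto q_{ij}$, we have $Z=Z(x)$ and $\nabla_i\nabla_jx=\frac12Z_xq_{ij}$.

If $Z$ vanished on an open set, $\nabla x$ would be null and parallel there. Then $\cR_{ij}b^j=0$, whence $\cR_{ij}=-b_ib_j=N^{-1}\nabla_i\nabla_jN$ and $\nabla^2N=0$. The space-time would be Ricci flat, contrary to $r_1\ne0$. So $Z\neq0$ on an open dense set.

Taking $x$ as a coordinate, we find $q=dx^2/Z+Z\,d\Sigma^2$, where $d\Sigma^2$ does not depend on $x$. Let $K$ be its Gaussian curvature. The eigenvalues of $\cR^i_j$ are $-Z_{xx}$ along $\nabla x$ and $-Z_{xx}/2+(K-Z_x^2/4)/Z$ in the orthogonal plane. By Eq.~(\ref{hess}) their difference equals $-Z/(4x^2)$, so
\begin{equation}
2ZZ_{xx}-Z_x^2+4K=Z^2/x^2 .
\end{equation}
In particular, $K$ is constant. With $x=e^y$ and $Z=e^yW(y)$ this equation becomes
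\begin{equation}
2WW''-W'^2-2W^2+4K=0 . \label{ode}
\end{equation}
Its derivative is $2W(W'''-2W')=0$. Thus $W$ has the form (\ref{family}), and Eq.~(\ref{ode}) gives the stated value of $K$. This completes the proof of necessity.

\section{Existence of the inert waves}\label{s-exist}

The metrics of classes (ii) and (iv) satisfy Eqs.~(\ref{bg}) and (\ref{hess}), as is seen by reversing the last calculation. For them Eqs.~(\ref{ids}) read
\begin{equation}
E_{vv}=\epsilon\,b\cdot C,\qquad2NE_{vi}=\partial_tC_i . \label{ids2}
\end{equation}
Class (i) can be treated together with class (iii), by taking $r_1=0$ and any null $v$.

Fix a local solution $\phi$ of the eikonal equation with $\kappa\neq0$. Let $\Pi$ be the projector onto traceless tensors on the plane $\{k,v\}^\perp$. Such tensors belong to $\cH$. We construct the series (\ref{wkb}) by induction. Suppose that a partial sum $h\in\cH$ satisfies
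\begin{equation}
E=(i\omega)^{1-j}\left[F+O(\omega^{-1})\right]e^{i\omega\phi}.
\end{equation}
For $j=0$ we start from $h=0$ and $F=0$.

First we add to $h$ a term $(i\omega)^{-j}ue^{i\omega\phi}$, where $u=\Pi u$ solves
\begin{equation}
\Pi(k\cdot Du)+\tfrac12(D\cdot k)u=\Pi F .
\end{equation}
This is an ordinary differential equation along the rays. For $j=0$ its initial value is the desired polarization. By Eq.~(\ref{sub}) the new $F$ has $\Pi F=0$.

The identity $D_\mu T^{(1)\mu}_\nu=0$ gives $Fk=\frac12(\tr F)k$. Together with $\Pi F=0$ this means that $F$ vanishes on $k^\perp$. So $F_{\mu\nu}=k_{(\mu}w_{\nu)}$ for some $w$. By Eq.~(\ref{lead}), $F$ is cancelled by a term $(i\omega)^{-j-1}u'e^{i\omega\phi}$, provided that there is $u'\in\cH$ with $u'k=-w$.

The kernel of the map $u'\mapsto u'k$ on $\cH$ is the two-dimensional image of $\Pi$. For $\epsilon=0$ the map is therefore onto. For $\epsilon=\pm1$ its image is $v^\perp$, so we need $w\cdot v=0$. The second identity (\ref{ids2}) shows that $C=O(\omega^{-j})$. The first then gives $F_{vv}=\kappa\,w\cdot v=0$. This closes the induction and proves Theorem~\ref{t1}.

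For a perfect fluid no short wave expansion is needed.

\begin{theorem}\label{t2}
Let the background be of class {\rm(ii)} or {\rm(iv)} with $\epsilon=-1$. On a slice $t={\rm const}$ choose any TT tensors of the metric $q$ as the values of $h^i_j/N$ and $(\partial_th^i_j)/N$. In the domain of dependence these data extend to an exact solution $h\in\cH$ of the linearized equations with $T^{(1)\mu}_\nu=0$. It satisfies $d_\mu=2h_{\mu\alpha}a^\alpha$ and
\begin{equation}
D^2h_{\mu\nu}+2R_{\mu\alpha\nu\beta}h^{\alpha\beta}-4D_{(\mu}\left(h_{\nu)\alpha}a^\alpha\right)=0 . \label{wave}
\end{equation}
\end{theorem}

Indeed, the l.h.s.\ of Eq.~(\ref{wave}) equals $-2J_{\mu\nu}$, where $J_{\mu\nu}=E_{\mu\nu}-D_{(\mu}C_{\nu)}$. The five equations $J_{\langle ij\rangle}=0$ form a system of wave equations for $h\in\cH$. We solve it with the given data.

The linearized Gauss equation and Eq.~(\ref{bg}) give
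\begin{equation}
\tr E+2E_{vv}=\nabla_i\nabla_jh^{ij}-\cR_{ij}h^{ij}=D\cdot C .
\end{equation}
Using this and Eqs.~(\ref{ids2}) we find the remaining components of $J$:
\begin{equation}
J_{vv}=0,\qquad J_{vi}=HC_i,\qquad\tr J=2a\cdot C .
\end{equation}
So $J$ is algebraic and linear in $C$. The identity $D_\mu T^{(1)\mu}_\nu=0$ becomes $D^2C_\nu=\dots$, where the dots are linear in $C$ and its first derivatives. The initial conditions mean that $C=\partial_tC=0$. By uniqueness for the wave equation $C=0$, and therefore $J=0$ and $E=0$.

For these solutions the density, pressure, four-velocity and volume element are all unchanged. So the fluid equations are satisfied for any adiabatic index.

\section{Verification of the transversality conditions}\label{s-trans}

We now add the Lorenz condition $d=0$. Part (a) below concerns the system used in Ref.~\cite{ADP}. In part (b) the fluid is allowed to respond to the wave. As before, the necessary conditions hold locally on an open dense set.

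\begin{theorem}\label{t3}
{\rm(a)} Let $\Ric$ be nowhere proportional to the metric. Suppose that at each point an open set of null covectors carries inert waves with $f\ne0$ and $d=0$; one polarization is enough. Then the background is of class {\rm(ii)}, or of class {\rm(iii)} with $D_\mu v_\nu=w_\mu v_\nu$ for some $w$. Conversely, on these backgrounds every inert wave with $\kappa\neq0$ has $d=0$, $\tr h=0$ and $\Ric\cdot h=0$, and it obeys Eq.~{\rm(\ref{canon})}.

{\rm(b)} Let the matter be a barotropic perfect fluid with $\rho+p\neq0$ and $c_s^2=dp/d\rho\neq1$. The linearized Einstein-Euler equations have waves with $\tr h=0$ and $d=0$, of every polarization and in an open set of directions at each point, if and only if the background is FLRW.
\end{theorem}

In case (a), Sec.~\ref{s-emt} gives Eq.~(\ref{rank1}), since only one polarization was used there. With $d=0$, the order $\omega$ of Eq.~(\ref{E}) is
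\begin{equation}
k\cdot Df+\tfrac12(D\cdot k)f=0 . \label{transport}
\end{equation}
So the kernel of the nonzero real or imaginary part of $f$ is parallel along the rays. This kernel is spanned by $k$ and $v$, and hence
\begin{equation}
(k\cdot Dv)\wedge k\wedge v=0 . \label{plane}
\end{equation}

The l.h.s.\ is quadratic in $k$ and vanishes on an open part of the null cone. So for arbitrary $k$ it equals $k^2\,\Xi$, with a trivector $\Xi$ independent of $k$. Then $\Xi\wedge k=0$ for all non-null $k$, whence $\Xi=0$. Thus the linear map $X\mapsto X\cdot Dv$ sends every $X$ to a multiple of $X$ modulo $v$, and so
\begin{equation}
D_\mu v_\nu=\varphi\,g_{\mu\nu}+w_\mu v_\nu .
\end{equation}
We contract this with $v^\nu$. For $\epsilon=0$ we get $\varphi=0$. For $\epsilon=\pm1$ we get $B=\varphi P$, so $\sigma=\Omega=a=0$, and Eq.~(\ref{bg}) gives class (ii).

Conversely, in class (ii) we have $C=d$, and Eqs.~(\ref{ids2}) give $d=0$. In the null case let $D_\mu v_\nu=w_\mu v_\nu$. Then $D^2v\parallel v$ and $R_{\mu\alpha\nu\beta}v^\nu=\chi_{\mu\alpha}v_\beta$ with antisymmetric $\chi$. For $h\in\cH$ with $hv=\lambda v$ we find $v\cdot d=\dot\lambda$ and $v^\mu v^\nu D^2h_{\mu\nu}=0$. So Eq.~(\ref{E}) gives $E_{vv}=\ddot\lambda-(w\cdot v)\dot\lambda$, and $\lambda=0$ for an inert wave. Now Eq.~(\ref{M}) applies, and every term on its r.h.s.\ except $\dot d_\mu$ vanishes. Hence $d=0$. The other assertions follow from $h\in\cH$ and Eq.~(\ref{E}).

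In case (b), Eq.~(\ref{rank1}) holds with $v$ the fluid velocity and $r_1=\rho+p$. The gauge conditions give $fk=0$ and $\tr f=0$. A null covector is not characteristic for the Euler equations when $c_s^2\neq1$. So $\delta\rho$ and $\delta v$ are $O(1)$, and their leading amplitudes are uniquely determined linear functions of $f$.

We split $f$ into $\Pi f$ and a term $k_{(\mu}\xi_{\nu)}$. The first part gives no source in Eq.~(\ref{bianchi}) at order $\omega$. The second is produced by a coordinate transformation of size $\omega^{-1}$. Hence $\delta\rho=O(\omega^{-1})$. It follows that $E=O(1)$, so Eq.~(\ref{transport}) holds, and that $\tr E=\delta\rho-3\delta p=O(\omega^{-1})$. The trace of Eq.~(\ref{E}) then gives $f(v,v)=0$ along the whole ray.

Let $m\perp k$ be a complex null vector parallel along the ray. By Eq.~(\ref{transport}), a circularly polarized wave has
\begin{equation}
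f_{\mu\nu}\propto m_\mu m_\nu+2c_1k_{(\mu}m_{\nu)}+2c_2k_{(\mu}\bar m_{\nu)}+c_3k_\mu k_\nu
\end{equation}
with constant $c_i$. So $z=(m\cdot v)/\kappa$ satisfies
\begin{equation}
z^2+2c_1z+2c_2\bar z+c_3=0 .
\end{equation}
For $c_2=0$ this equation has at most two roots. For $c_2\ne0$, elimination of $\bar z$ between it and its conjugate gives a quartic, so there are at most four. By continuity $z$ is constant.

The vector $m-zk$ is then parallel and orthogonal to $k$ and $v$. We again arrive at Eq.~(\ref{plane}), and hence at the FLRW metric. The converse follows from part (a).

\section{Realistic transparent metric different from the FLRW one}\label{s-star}

For a perfect fluid with $\rho+p\neq0$, Theorem~\ref{t1} leaves only the FLRW metric and the static family (\ref{family}), in which the pressure gradient is nonzero. So an expanding fluid, or dust in any state of motion, is transparent only if the metric is FLRW. In particular, the inhomogeneous Tolman solutions mentioned in Ref.~\cite{ADP} are not transparent in any gauge.

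For the metric (\ref{family}) with $\epsilon=-1$ the Einstein equations give
\begin{equation}
e^y\rho=\tfrac14W-\tfrac32(W'+W''),\qquad e^yp=\tfrac14W+W'+\tfrac12W'' .
\end{equation}
Up to an arbitrary overall scale, let us take the unit sphere for $d\Sigma^2$ and
\begin{equation}
W=\sqrt2\sinh\sqrt2y-\tfrac85\left(\cosh\sqrt2y-1\right). \label{star}
\end{equation}
Then $K=1$, as required, and
\begin{equation}
p=e^{-y}\left(\tfrac25-\tfrac{7\sqrt2}{20}\sinh\sqrt2y\right),\qquad\rho=p+\tfrac75e^{-y}\cosh\sqrt2y .
\end{equation}
The areal radius is given by $r^2=e^yW$, and its derivative with respect to proper distance is $(W+W')/2$. This derivative equals $1$ at $y=0$, which is a regular centre.

The pressure vanishes at $\sinh\sqrt2y=4\sqrt2/7$, $\cosh\sqrt2y=9/7$. There $(W+W')/2=5/7$, and the solution matches the Schwarzschild metric with $G_NM/r=12/49$. Inside the star $\sqrt2\sinh\sqrt2y<\cosh\sqrt2y$. So both $p$ and $\rho-p$ decrease outwards, and $0<c_s^2<1$ everywhere.

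Many static fluid spheres are known \cite{DL}, and we do not claim that (\ref{star}) is a new solution of the Einstein equations. What is new is the property which singles out the family, and which extends to the whole star with its free surface.

\begin{theorem}\label{t4}
Let a GW of arbitrary form fall on the initially unperturbed barotropic star {\rm(\ref{star})}. To first order, the density and pressure of every fluid element remain unchanged.
\end{theorem}

Consider first any static barotropic star. By Kelvin's circulation theorem the perturbed flow is irrotational. We take its velocity potential as the time and use comoving spatial coordinates. Then the shift vanishes and $d\ln N=-dp/(\rho+p)$. With $\zeta=\delta\rho/(\rho+p)$ we have $\delta\ln N=-c_s^2\zeta$. The continuity equation gives $\gamma\equiv q^{ij}h_{ij}=-2\zeta$.

The momentum constraint, integrated in time, is
\begin{equation}
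\nabla_jh^j_i=\partial_i\gamma+h^j_ib_j-\gamma b_i . \label{mom}
\end{equation}
The linearized Raychaudhuri equation is
\begin{equation}
N^{-2}\partial_t^2\zeta+\delta\!\left(N^{-1}\nabla^2N\right)=\tfrac12(1+3c_s^2)(\rho+p)\zeta ,
\end{equation}
where
\begin{align}
\delta\!\left(N^{-1}\nabla^2N\right)={}&-(\nabla^2+2b\cdot\nabla)(c_s^2\zeta)-N^{-1}h^{ij}\nabla_i\nabla_jN\nonumber\\
&-b^i\left(\nabla_jh^j_i-\tfrac12\partial_i\gamma\right).
\end{align}
Substituting Eq.~(\ref{mom}) and using $\nabla^2N=\frac12(\rho+3p)N$, we obtain
\begin{equation}
\frac{\partial_t^2\zeta}{N^2}-(\nabla^2+2b\cdot\nabla)(c_s^2\zeta)+b\cdot\nabla\zeta+U\zeta=\frac{h^{ij}\nabla_{\langle i}\nabla_{j\rangle}N^2}{2N^2}, \label{sound}
\end{equation}
with $U=\frac13(\rho+3p)-\frac43b^2-\frac12(1+3c_s^2)(\rho+p)$.

The r.h.s.\ of Eq.~(\ref{sound}) is the entire source of sound, at all frequencies. For the star (\ref{star}) it vanishes by Eq.~(\ref{hess}). At the free surface $\delta p=0$, and so $\zeta=0$ there. Since $c_s^2>0$ up to the surface, we have a regular homogeneous hyperbolic equation with zero initial and boundary data. The standard energy estimate gives $\zeta=0$, which proves the theorem.

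The wave still shears the fluid and is scattered by the curvature. In the Newtonian limit condition (\ref{hess}) selects the homogeneous sphere, whose Kelvin modes are known to be free of compression \cite{Cha}. The spherical members of the family (\ref{family}) are its relativistic counterpart in this respect.

\section{Conclusion}

We have obtained the complete local list of backgrounds over which both GW polarizations propagate without perturbing $T^\mu_\nu$. Decoupling from matter and transversality turn out to be different properties. For a barotropic fluid with $\rho+p\ne0$ and $c_s^2\neq1$, the TT conditions single out the FLRW metric. Decoupling also allows the static family (\ref{family}), where it is exact at all wavelengths.

The additional terms found in Ref.~\cite{ADP} do not measure the mixing. By Theorem~\ref{t3}, whenever the Lorenz gauge equation with $T^{(1)\mu}_\nu=0$ supports waves in an open set of directions in matter, these terms vanish for such waves. On the other backgrounds that system is overdetermined. An estimate of the low frequency GW spectrum there has to include the response of matter, and we have not made such an estimate.

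For space-like or null $v$ we have constructed the waves only as formal series. Matter other than a perfect fluid may also obey field equations which do not follow from the conservation of $T^\mu_\nu$. Such equations could shorten the list of Theorem~\ref{t1}, but they cannot enlarge it.

\end{document}
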